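\documentclass[reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\uu}{\mathfrak u}
\newcommand{\fl}{\mathfrak l}
\newcommand{\n}{\mathfrak n}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\bG}{\mathbf G}
\newcommand{\bE}{\mathbf E}
\newcommand{\bL}{\mathbf L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\begin{document}

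\title[Subgroups normalized by twisted elementary groups]{Subgroups Normalized by Elementary Twisted Chevalley Groups in Larger Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G_\sigma(R)$ be a twisted Chevalley group over a commutative ring containing $1/2$ (and $1/3$ in type ${}^3D_4$), and let $E'_\sigma(R)$ be its elementary subgroup. We classify the subgroups of the whole untwisted Chevalley group $G(\Phi,R)$ that are normalized by $E'_\sigma(R)$, in all the types ${}^2A_\ell$ $(\ell\ge3)$, ${}^2D_\ell$, ${}^2E_6$ and ${}^3D_4$. The classification holds more generally in $G_\sigma(S)$, where $S$ is integral over $R$ and its residue degrees are below a bound that is quadratic in the rank. For an arbitrary extension $S$ we prove the corresponding commutator formulas and compute the normalizer of $E'_\sigma(R)$.
\end{abstract}

\maketitle

\section{Introduction}

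We study subgroups that are normalized by an elementary twisted Chevalley group but need not lie in the twisted group. Our three main theorems extend those of D.~H.~Makadiya's thesis \cite{Mak}. The second of them, the sandwich classification, is the principal result.

\subsection{Basic Definitions}

Let $\Phi_\rho$ be of type ${}^2A_\ell$ $(\ell\ge3)$, ${}^2D_\ell$ $(\ell\ge4)$, ${}^2E_6$ or ${}^3D_4$, and let $m\in\{2,3\}$ be the order of the graph automorphism $\rho$. \emph{All rings and subrings are commutative unital algebras over $k=\mathbb Z[1/m!]$.} This is the invertibility hypothesis of the classification in \cite{Mak}.

Let $S$ be a ring with an automorphism $\theta\colon s\mapsto\bar s$ such that $\theta^m=1$, and let $R$ be a $\theta$-invariant subring. We allow $\theta$ to be trivial on either ring. Put $\sigma=\rho\theta$ and $\tr=1+\theta+\dots+\theta^{m-1}$, and let $R_\theta$ be the fixed subring of $R$. Let $G_\pi$ be a Chevalley group of type $\Phi$ with $\rho$-stable weight lattice. As in \cite{Mak}, $G_\sigma(S)$ is the group of $\sigma$-fixed points of $G_\pi(S)$, and $E'_\sigma(S)$ is generated by the twisted root elements $x_{[\alpha]}(t)$. For a class $[\alpha]$ of type $A_2$, the parameter $t$ is a pair.

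We write $G$ for the adjoint group, $\g$ for its Lie algebra over $k$, and $\Ad\colon G_\pi\to G$ for the natural map. We view $G$ as a closed subgroup of $\mathrm{SL}(\g)$; matrix entries refer to a $k$-basis of $\g$. If $m=2$, put $\tau=1$. If $m=3$, fix a graph automorphism $\tau$ of order two, and represent each class $[\alpha]$ by its unique $\tau$-fixed root.

\begin{defn}
A \textbf{level} of $R\subset S$ is an $R$-submodule $I\subset S$ such that $I\cdot I\subset I$ and $\tr(I)\subset I$.
\end{defn}

For $m=2$, the second condition means that $I$ is $\theta$-invariant. Let $E'_\sigma(I)$ be generated by the $x_{[\alpha]}(t)$ with all coordinates of $t$ in $I$, and let $E'_\sigma(R,I)$ be generated by the $E'_\sigma(R)$-conjugates of $E'_\sigma(I)$. Put
\begin{align*}
\mathcal L(I)&=\{X+\sigma X+\dots+\sigma^{m-1}X\mid X\in\g^\tau\otimes I\},\\
C_\sigma(S,I)&=\{g\in G_\sigma(S)\mid(\Ad g-1)\mathcal L(R)\subset\mathcal L(I)\}.
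\end{align*}
If $I$ is $\theta$-invariant, then $g\in C_\sigma(S,I)$ just means that the entries of $\Ad g-1$ lie in $I$. If also $S=R$, this is the full congruence subgroup of level $I$ (see Section~\ref{sec:comm}).

\subsection{Commutator Formulas}

The standard commutator formulas for Chevalley groups are due to G.~Taddei \cite{Tad} and L.~N.~Vaserstein \cite{Vas}. For twisted groups, K.~Suzuki \cite{Suz2} studied the normality of $E'_\sigma(R)$, and S.~M.~Garge and Makadiya \cite{GM1,Mak} obtained the formulas for $\theta$-invariant ideals of $R$. They hold for every level of every extension.

\begin{thm}[Main Theorem 1]\label{main1}
For every level $I$ of $R\subset S$, the set $C_\sigma(S,I)$ is a group containing $E'_\sigma(R,I)$, and
\[
E'_\sigma(R,I)=[E'_\sigma(R),E'_\sigma(I)]=[E'_\sigma(R),C_\sigma(S,I)]=[G_\sigma(R),E'_\sigma(R,I)].
\]
\end{thm}

\subsection{Classification of Normalized Subgroups}

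The sandwich classification for Chevalley groups was proved by Vaserstein \cite{Vas} and E.~Abe \cite{Abe}. Subgroups of $G_\sigma(R)$ normalized by $E'_\sigma(R)$ were treated by Suzuki \cite{Suz1} over local rings, and in \cite{GM1} and \cite[Main Theorem~2]{Mak} over commutative rings. Related theorems that do not require $1/2$ cover unitary groups of rank at least three \cite{BP} and isotropic reductive group schemes of simply laced type \cite{SS}.

Less is known in a larger group. N.~A.~Vavilov and V.~A.~Petrov \cite{VP} described the overgroups of the elementary symplectic group in the general linear group, and A.~Luzgarev \cite{Luz} those of $F_4$ in $E_6$. E.~Voronetsky \cite{Vor} classified the subgroups of a general linear group normalized by an elementary odd unitary group of sufficiently large rank. Groups lying between groups of Lie type over a field and an algebraic extension were studied by Ya.~N.~Nuzhin \cite{Nuz1,Nuz2}. A.~Stepanov treated arbitrary ring extensions for doubly laced Chevalley groups \cite{Ste2}, and showed that the simply laced analogue fails for $F\subset F[t]$ \cite{Ste1}. So some condition on $S$ is needed. Define $d(\Phi)$ as follows.
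\[
\begin{array}{c|ccccc}
\Phi_\rho&{}^2A_{2n-1}&{}^2A_{2n}&{}^2D_{n+1}&{}^2E_6&{}^3D_4\\ \hline
d(\Phi)&n^2/2&\max\{n,\,n(n-1)/6\}&\max\{n,\,n(n-1)/4\}&4&2
\end{array}
\]

\begin{thm}[Main Theorem 2]\label{main2}
Suppose that $S$ is integral over $R$, and that for every prime ideal $\mathfrak q$ of $S$ the residue degree $[\kappa(\mathfrak q):\kappa(\mathfrak q\cap R)]$ is less than $d(\Phi)$. Then a subgroup $H$ of $G_\sigma(S)$ is normalized by $E'_\sigma(R)$ if and only if
\[
E'_\sigma(R,I)\subset H\subset C_\sigma(S,I)
\]
for some level $I$ of $R\subset S$. This level is unique.
\end{thm}

The case $S=R$, $m=2$ is the theorem of \cite{GM1,Mak}. To reach the untwisted group, let $\theta$ shift the factors of $R^m$ cyclically, and embed $R$ by $r\mapsto(r,\theta r,\dots,\theta^{m-1}r)$. The first projection identifies $G_\sigma(R^m)$ with $G_\pi(R)$.

\begin{cor}\label{cor:ambient}
Let $R$ be any ring with an automorphism $\theta$ such that $\theta^m=1$.
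\begin{enumerate}[(a)]
\item The subgroups of $G_\pi(R)$ normalized by $E'_\sigma(R)$ are classified as above by the levels of $R\subset R^m$.
\item If $\Phi_\rho$ has rank at least three, the subgroups of $G_\pi(R)$ normalized by the split group $E'_\sigma(R_\theta)$ are classified by the levels of $R_\theta\subset R^m$.
\item Let $m=2$ and $E'_\sigma(R)\subset H\subset G_\pi(R)$. There is a unique $\theta$-invariant ideal $J$ of $R$ such that $H$ contains $x_\alpha(J)$ for all $\alpha\in\Phi$, and $\sigma(\Ad h)\equiv\Ad h\pmod J$ for all $h\in H$.
\end{enumerate}
\end{cor}

\begin{rmk}
For ${}^3D_4$, the classification by $\theta$-invariant ideals stated in \cite{GM1,Mak} fails in general. This is noted by E.~I.~Bunina and Makadiya \cite{BM}, who determine the maximal normal subgroups and also exhibit the role of the trace. Theorem~\ref{main2} with $S=R$ gives the correct statement: one must use all ideals stable under $\tr$. For example, let $R=\mathbb C[x,y]/(x,y)^2$, $\theta x=\zeta x$ and $\theta y=\zeta^2y$, where $\zeta$ is a primitive cube root of unity. Then $\mathbb C(x+y)$ is a level that is not $\theta$-invariant.
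\end{rmk}

\begin{rmk}
In type ${}^2A_\ell$ the quadratic order of $d(\Phi)$ is best possible (Section~\ref{sec:example}). We do not determine the exact threshold, and we do not know whether the other types need any bound on the degrees.
\end{rmk}

\subsection{Normalizers in the Larger Group}

The normalizers of $E'_\sigma(R)$ and $G_\sigma(R)$ in $G_\sigma(S)$ are shown to coincide in \cite{GM2} and \cite[Main Theorem~3]{Mak}, and are computed there for adjoint groups. Those results assume that $m=2$, that $R$ has a unit $a$ with $\bar a=-a$, and that $1/3\in R$ in type ${}^2A_{2n}$. We need none of these assumptions, and we compute the normalizer for every isogeny type.

\begin{thm}[Main Theorem 3]\label{main3}
For every extension $R\subset S$,
\[
N_{G_\sigma(S)}(E'_\sigma(R))=N_{G_\sigma(S)}(G_\sigma(R))=\{g\in G_\sigma(S)\mid\Ad g\in G(R)\}.
\]
\end{thm}

\subsection{Outline of the Paper}

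Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:ring} attaches a ring to a subgroup. Theorems~\ref{main1} and~\ref{main3} are proved in Section~\ref{sec:comm}, by the localization and doubling methods of \cite{Tad,Vas,Mak}. Section~\ref{sec:main} deduces Theorem~\ref{main2} from two propositions, which are proved in Sections~\ref{sec:weak} and~\ref{sec:field}. In Section~\ref{sec:field} we follow Stepanov \cite{Ste2} in using an identity to force an element into a parabolic subgroup; here the identity is \eqref{eq:identity}. For a related use of long root elements, see \cite{Gvo}.

\section{Preliminaries}\label{sec:prelim}

The group $G$ acts on $G_\pi$ by conjugation. We write ${}^gx$ for this action and $gX$ for the action on $\g$.

\subsection{The Group \texorpdfstring{$\Sy$}{S}}\label{ss:S}

Put $\Sy=\langle\rho,\tau\rangle$, the symmetric group on $m$ letters. An \emph{$\Sy$-ring} is a ring $S$ with an action of $\Sy$; on it we put $\tr=1+\dots+\rho^{m-1}$. The group $\Sy$ acts on $G_\pi(S)$, $G(S)$ and $\g\otimes S$ through the diagram and the coefficients simultaneously. Denote the sets of fixed points by $\bG_\pi(S)$, $\bG(S)$ and $\bL(S)$. For an invariant ideal $\n$, let $\bG(S,\n)$ be the kernel of reduction modulo $\n$. Taking invariants of modules is exact, since $|\Sy|\in k^\times$. Also
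\begin{equation}\label{eq:L}
\bL(S)=(1+\dots+\rho^{m-1})(\g^\tau\otimes S^\tau).
\end{equation}
For $m=3$ this holds because $\Sy$ permutes a basis of $\g$, with a $\tau$-fixed vector in each orbit.

Call an $\Sy$-ring $P$ \emph{tight} if it is generated by the conjugates of $P^\tau$. This is automatic for $m=2$. The map $P\mapsto P^\tau$ is a bijection from the tight subrings of $S$ onto the $\tr$-stable subrings $Q$ of $S^\tau$. Its inverse sends $Q$ to the ring $\widehat Q$ generated by the conjugates of $Q$. Indeed, for $m=3$ the ring $\widehat Q$ is spanned by the products $r\rho(s)\rho^2(t)$ with $r,s,t\in Q$. So $\widehat Q^\tau$ is spanned by the elements $r(s\times t)$, where
\begin{equation}\label{eq:cross}
s\times t:=\rho(s)\rho^2(t)+\rho^2(s)\rho(t)=2st-s\tr t-t\tr s+\tr s\,\tr t-\tr(st)\in Q.
\end{equation}

A ring $(S,\theta)$ as in the introduction gives an $\Sy$-ring $\widetilde S$. For $m=2$, let $\widetilde S=S$. For $m=3$, let $\widetilde S=S\times S$, with $\tau(s,t)=(t,s)$ and $\rho(s,t)=(\theta s,\theta^{-1}t)$. The first projection identifies $\widetilde S^\tau$ with $S$, $\bG_\pi(\widetilde S)$ with $G_\sigma(S)$, and $\bL(\widehat Q)$ with $\mathcal L(Q)$.

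\subsection{Relative Roots}

Let $\Psi$ be the set of projections of the roots to the $\rho$-fixed subspace. It has type $C_n$, $BC_n$, $B_n$, $F_4$ or $G_2$, in the order of the table above, and $\Phi_\rho$ is its set of indivisible roots. Let $\bL_a(S)$ be the component of $\bL(S)$ of weight $a\in\Psi$. Its elements are the \emph{root vectors}.

A root $a$ is \emph{moved} if it is the projection of an orbit of $m$ roots. Then $\bL_a(S)$ consists of the vectors $X_a(s)=\sum_j\rho^j(se_\alpha)$ with $s\in S^\tau$, where $\alpha$ is a $\tau$-fixed root in the orbit. Otherwise $a$ is \emph{fixed}, and $\bL_a(S)$ consists of the vectors $X_a(s)=se_\alpha$. Here $s\in S^\Sy$, except in type $BC_n$, where $\bar s=-s$. The moved roots are the short ones, except in type $BC_n$, where they are all the roots of $\Phi_\rho$.

If $a,b$ are not proportional and $a+b\in\Psi$, the relations of the Chevalley basis give $[X_a(s),X_b(t)]=\pm X_{a+b}(u)$, with $u$ as follows.
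\begin{itemize}
\item For $m=2$, $u=s't'$ for suitable $s'\in\{s,\bar s\}$ and $t'\in\{t,\bar t\}$, unless $a,b$ are moved and $a+b$ is fixed. In that case $u=s't'+\varepsilon\,\overline{s't'}$, where $\varepsilon=-1$ in type $BC_n$ and $\varepsilon=1$ otherwise.
\item For $m=3$, $u=st$ if $a$ or $b$ is long. If both are short, $u=\tr(st)$ when $a+b$ is long, and $u=s\times t$ when $a+b$ is short.
\end{itemize}
The group $G^\Sy$ is split over $k$, with root system $\Phi_\rho$. Let $e_a\in k^\times X_a(1)$ and $h_a=[e_a,e_{-a}]$ come from a Chevalley basis for it. Let $x_a(t)$ and $h_a(t)$ be its root elements and coroots.

\subsection{Parabolic Subgroups}\label{ss:par}

The letter $\delta$ always denotes a long root of $\Phi_\rho$. The \emph{degree} $\langle a,\delta^\vee\rangle$ gives a grading $\g=\g_{-2}\oplus\dots\oplus\g_2$. We use three facts about roots.
\begin{enumerate}[(R1)]
\item If $a,b\in\Psi$ are not negative multiples of each other, then for some $\delta$ their degrees are nonnegative and not both zero.
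\item The roots $b\in\Phi_\rho$ of degree zero span $\delta^\perp$. Distinct roots of positive degree do not differ by a multiple of $\delta$. If $a$ has positive degree, then $|\langle a,b^\vee\rangle|\le m$ and the $b$-string through $a$ has at most $m+1$ terms.
\item Each root of $\Phi_\rho$ of degree zero is a sum of two roots of $\Phi_\rho$ of degrees $1$ and $-1$.
\end{enumerate}
For (R1), take $v$ in the span of $a,b$ with $(v,a),(v,b)>0$, and take the highest root for a closed chamber containing $v$. The other two facts are read off the root systems; note that $\delta/2\notin\mathbb Z\Psi$.

Let $\cP_\delta\subset G$ be the stabilizer of the filtration $(\g_{\ge j})$. It is a parabolic subgroup, and its unipotent radical $U_\delta$ has Lie algebra $\uu_\delta=\g_1\oplus\g_2$. Write $\uu_\delta(S)=(\uu_\delta\otimes S)^\Sy$. We also regard $U_\delta$ as a subgroup of $G_\pi$. Since $1/2\in k$, there is an isomorphism of schemes $\exp\colon\uu_\delta\to U_\delta$, equivariant for $\cP_\delta$ and $\Sy$, such that
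\begin{equation}\label{eq:exp}
\exp X\exp Y=\exp(X+Y+\tfrac12[X,Y]),\qquad\exp X\,\exp 2Y\,\exp X=\exp(2X+2Y).
\end{equation}
The exponential of a root vector does not depend on $\delta$. These exponentials generate the elementary group $\bE_\pi(S)$, written $\bE(S)$ in the adjoint case. We have $\bE_\pi(\widetilde S)=E'_\sigma(S)$.

Put $N=\ad e_\delta$. The maps $N^j\colon\g_{-j}\to\g_j$ are bijective. So the filtration consists of $\im N^2$, $\im N\cap\ker N$, $\im N+\ker N$ and $\ker N^2$. Since $2N=x_\delta(1)-x_\delta(-1)$, we obtain
\begin{equation}\label{eq:centralizer}
\text{the centralizer of $x_\delta(1)$ in $G(S)$ lies in $\cP_\delta(S)$.}
\end{equation}

\subsection{Groups over Fields}\label{ss:fields}

An $\Sy$-ring is \emph{simple} if it is a finite product of fields permuted transitively. A nonzero $\Sy$-ring is \emph{prime} if no two nonzero invariant ideals have product zero. A prime $\Sy$-ring is reduced, and its nonzero invariants are not zero divisors. Inverting them gives a simple $\Sy$-ring, because $\Sy$ is transitive on the primes above a prime of the ring of invariants.

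Let $S$ be simple, let $\kappa$ be a factor, and let $D\subset\Sy$ be its stabilizer. Then $\bG(S)=G(\kappa)^D$, and $F=S^\Sy$ is identified with $\kappa^D$. The following facts are classical \cite{St1,St2,BT}. The first comes from uniqueness in the Bruhat decomposition.
\begin{enumerate}[(F1)]
\item $\bG(S)=\bE(S)\,T(S)^\Sy$, where $T$ is the standard torus. Every $D$-stable parabolic subgroup of $G_\kappa$ is $\bE(S)$-conjugate to a standard one.
\item $\bG(S)=\mathcal G(F)$, where $\mathcal G$ is a quasi-split absolutely simple adjoint $F$-group of $F$-rank at least two. It is a form of $G^{D_0}$, where $D_0$ is the kernel of the action of $D$ on $\kappa$. The group $\bE(S)$ is simple.
\end{enumerate}

\subsection{Key Lemma}

\begin{lemma}\label{lem:transporter}
Let $P\subset S$ be rings and $g\in G(S)$. Suppose that $ge_a\in\g\otimes P$ for all $a\in\Phi_\rho$, or that ${}^gx_a(1)\in G(P)$ for all $a\in\Phi_\rho$. Then $g\in G(P)$.
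\end{lemma}

\begin{proof}
Under either hypothesis, $g(\ad e_\delta)g^{-1}$ has entries in $P$ for every long root $\delta$. Since $x_\delta(t)=1+t\ad e_\delta+\frac12t^2(\ad e_\delta)^2$, both ${}^gx_\delta(t)$ and ${}^gh_\delta(t)$ lie in $G(P[t^{\pm1}])$. The long roots span a lattice of finite index. So some product $\lambda$ of the cocharacters $h_\delta$ is strictly dominant for $\Psi$, and hence for $\Phi$.

The cocharacter $\mu={}^g\lambda$ is defined over $P$. It has the same characteristic polynomial on $\g$ as $\lambda$, so it is regular in every geometric fibre. Its parabolic subgroup and its centralizer are therefore a Borel subgroup and a maximal torus of $G_P$ \cite[\S4.1]{Con}. Over some faithfully flat $P$-algebra $P'$, this pair is the conjugate of the standard pair by an element $h\in G(P')$ \cite[XXII, 5.8.3]{SGA}.

Put $S'=S\otimes_PP'$. The element $y=h^{-1}g$ normalizes the standard pair, so $y\in T(S')$. Under either hypothesis $ye_a\in\g\otimes P'$, as ${}^yx_a(1)=\exp(ye_a)$. Hence $\alpha(y)^{\pm1}\in P'$ for each simple root $\alpha$, and $y\in T(P')$. Thus $g$ has entries in $P'\cap S=P$.
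\end{proof}

\begin{cor}\label{cor:tight}
\begin{enumerate}[(a)]
\item If $P\subset S$ are $\Sy$-rings with $P^\tau=S^\tau$, then $\bG(P)=\bG(S)$.
\item The centralizer of $\bE(k)$ in $G(S)$ is trivial \textup{(}cf.\ \cite{BM}\textup{)}.
\end{enumerate}
\end{cor}

\begin{proof}
In (a), $\bL(P)=\bL(S)$ by \eqref{eq:L}. For (b), apply the lemma to $(1,g)$ and the diagonal of $S\times S$.
\end{proof}

\section{The Ring of a Subgroup}\label{sec:ring}

Fix an $\Sy$-ring $S$, a subring $K\subset S^\Sy$, and a multiplicative set $\Sigma\subset K$ consisting of units of $S$. Let $\Gamma$ be a subgroup of $\bG_\pi(S)$. A curve $c\in\bG_\pi(S[t])$ is \emph{good} for $\Gamma$ if $c(sK)\subset\Gamma$ for some $s\in\Sigma$. A vector $X\in\uu_\delta(S)$ is good if $\exp(tX)$ is good. We call $\Gamma$ \emph{admissible} if all the $e_a$, $a\in\Phi_\rho$, are good.

\begin{prop}\label{prop:ring}
If $\Gamma$ is admissible, there is a unique tight subring $P\subset S$ such that, for every $\delta$, the set of good vectors in $\uu_\delta(S)$ is $\uu_\delta(P)$.
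\end{prop}

We call $P$ \emph{the ring of $\Gamma$}. A single $\uu_\delta(P)$ determines it, because $\uu_\delta$ involves a moved root.

\begin{proof}
By \eqref{eq:exp}, the good vectors of $\uu_\delta(S)$ form a $\Sigma^{-1}K$-module $M$. Let $b\in\Phi_\rho$ have degree zero, and let $Z\in M$. The polynomial $x_b(t)Z$ has degree at most $m$, and its values at $0,s,\dots,ms$ lie in $M$ for some $s\in\Sigma$. By interpolation, its coefficients lie in $M$. So $M$ is stable under $\ad e_{\pm b}$ and $x_{\pm b}(k)$, and hence under $\ad h_b$ and $h_b(-1)$.

Let $a\ne a'$ have positive degree. By (R2), there is such a $b$ for which $j=\langle a-a',b^\vee\rangle$ satisfies $0<|j|\le2m$. The eigenvalues on $\bL_a$ and $\bL_{a'}$ of $h_b(-1)$ (for odd $j$) or of $\ad h_b$ (for even $j$) differ by a unit of $k$. So $M$ is the sum of its root components.

Write the set of good vectors of weight $a$ as $X_a(P_a)$. We claim that
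\[
[X_a(P_a),X_b(P_b)]\subset X_{a+b}(P_{a+b})
\]
when $a,b$ are not proportional. By (R1), we may assume that $a$ has nonnegative degree and $b$ has positive degree. If $X\in\bL_a(S)$ and $Z\in\bL_b(S)$ are good, then $\exp(sX)Z$ is good for some $s\in\Sigma$. Its component of weight $a+b$ is $s[X,Z]$, which proves the claim.

Any two moved roots are joined by a chain of moved roots in which consecutive terms are not proportional and differ by a root of $\Phi_\rho$. Each fixed root is a sum of two moved roots that are not proportional.

Let $m=2$, and let $s\in P_a$ with $a$ moved. Bracketing with the $e_c$ shows that $P_b$ contains $s$ or $\bar s$ for each moved $b$. Then $s+\varepsilon\bar s\in P_c$ for each fixed $c$. In the same way $P_c\subset P_b$ for fixed $c$ and moved $b$. So the $P_b$ with $b$ moved all equal one $\theta$-invariant module $Q=Q^+\oplus Q^-$, and $P_c$ is its $\varepsilon$-eigenspace for fixed $c$. In type $BC_n$, the claim gives $QQ\subset Q$ directly. In the other types it gives $Q^+Q\subset Q$ and $\tr(QQ)\subset Q^+$, whence $Q^-Q^-\subset Q^+$. Take $P=Q$.

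Let $m=3$. Brackets with long $e_c$ show that the $P_a$ equal one module $Q$ for short $a$, and one module $A$ for long $a$. The claim gives $AQ\subset Q$, $\tr(QQ)\subset A$, and $s\times t\in Q$ for $s,t\in Q$. As $1\in Q$, we have $A=\tr Q\subset Q$, and $Q$ is a ring by \eqref{eq:cross}. Take $P=\widehat Q$.
\end{proof}

Let $U$ be the unipotent group of any positive system of $\Psi$. Factoring into exponentials of root vectors, and using \eqref{eq:exp}, we see that
\begin{equation}\label{eq:curves}
\text{every $c\in U(P[t])^\Sy$ with $c(0)=1$ is good.}
\end{equation}

\begin{lemma}\label{lem:generate}
Let $\Gamma$ be any subgroup, and let $a=c+c'$ with $a,c,c'\in\Phi_\rho$. If $e_{ic+jc'}$ is good for all roots $ic+jc'\in\Phi_\rho\setminus\{a\}$ with $i,j\ge0$, then $e_a$ is good.
\end{lemma}

\begin{proof}
Apply the Chevalley commutator formula to $[x_c(st),x_{c'}(s)]$. The factor of weight $a$ is $x_a(\nu s^2t)$, where $0<|\nu|\le m$, so $\nu\in k^\times$. For suitable $s\in\Sigma$, all other terms lie in $\Gamma$ for every $t\in K$.
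\end{proof}

\begin{prop}\label{prop:conj}
Let $\Gamma$ be admissible with ring $P$.
\begin{enumerate}[(a)]
\item If $\gamma\in\bE(P)$, then ${}^\gamma\Gamma$ is admissible with ring $P$.
\item If $p\in\bG(S)\cap\cP_\delta(S)$ and ${}^p\Gamma$ is admissible with ring $P$, then $p\in\bG(P)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) We may assume that $\gamma=\exp X$ with $X\in\bL_b(P)$. Applying \eqref{eq:curves} to ${}^{\gamma^{-1}}x_a(t)$ shows that $e_a$ is good for ${}^\gamma\Gamma$, unless $a$ is a negative multiple of $b$. Lemma~\ref{lem:generate} handles the remaining root. The ring is $P$ because $\gamma\in\cP_\delta(P)$ for some $\delta$.

(b) \emph{Step 1: the Levi factor.} Write $p=ul$, where $u\in U_\delta(S)$ and $l$ preserves the grading. Both factors are $\Sy$-fixed. Since $p\,\uu_\delta(P)=\uu_\delta(P)$, the elements $l^{\pm1}$ preserve both graded parts of $\uu_\delta(P)$.

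The spaces $\g_{\pm2}$ consist of $r\times r$ matrices, with $r=2$ in type $BC_n$ and $r=1$ otherwise. The matrices $e_\delta$ and $e_{-\delta}$ are inverse to each other. Locally, $l$ acts on these spaces by $X\mapsto AXC^{-1}$ and $X\mapsto CXA^{-1}$. So $le_{-\delta}$ is the inverse of $le_\delta$, and $\det(le_\delta)\det(l^{-1}e_\delta)\in k^\times$. Hence $le_{-\delta}\in\g\otimes P$. By (R3), the vector $e_{-\delta}$ and the $e_a$ of positive degree generate a Lie algebra over $k$ containing every $e_a$. Lemma~\ref{lem:transporter} gives $l\in\bG(P)$.

The good vectors of ${}^l\Gamma$ in $\uu_{\pm\delta}(S)$ therefore form $\uu_{\pm\delta}(P)$. By (R3) and Lemma~\ref{lem:generate}, ${}^l\Gamma$ is admissible with ring $P$. Replacing $\Gamma$ by ${}^l\Gamma$, we may assume that $p=u=\exp Z$.

\emph{Step 2: the components $Z_a$ with $a\ne\delta$.} Let $b\in\Phi_\rho$ have degree zero. The curve
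\[
x_b(t)\cdot{}^ux_b(-t)=\exp f(t),\qquad f(t)=x_b(t)Z-Z-\tfrac12[x_b(t)Z,Z],
\]
is good for ${}^u\Gamma$. The polynomial $f$ has degree at most $m$, and its linear coefficient is
\[
W=[e_b,Z]-\tfrac12[[e_b,Z],Z].
\]
The set of $X\in\uu_\delta(S)$ with $\exp X\in{}^u\Gamma$ is closed under integer multiples and under $(X,Y)\mapsto2X+2Y$. Put $f_1(t)=2f(t)-2f(-t)$. If $m=2$, then $f_1(t)=4tW$. If $m=3$, then $16f_1(t)-2f_1(2t)=48tW$. So $W$ is good for ${}^u\Gamma$, and $W\in\uu_\delta(P)$.

Write $Z=Z_1+Z_2$ by degrees. Then $[e_b,Z_1]\in\bL(P)$ for all such $b$, and so $[h_b,Z_1]\in\bL(P)$. By (R2), each root $a\ne\delta$ of positive degree has $\langle a,b^\vee\rangle\in k^\times$ for some $b$. Thus $Z_1\in\bL(P)$. Now $[e_b,Z_2]\in\bL(P)$ as well, and the same argument gives $Z_a\in\bL(P)$ for all $a\ne\delta$.

\emph{Step 3.} By (a), we may now assume that $p=\exp Z_\delta$. Choose a long root $\delta'\ne\delta$ with $(\delta,\delta')\ge0$. Then $p\in\cP_{\delta'}(S)$, and Steps 1 and 2, applied to $\delta'$, give $p\in\bG(P)$.
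\end{proof}

\emph{Unless $K$ and $\Sigma$ are specified, we take $K=k$ and $\Sigma=\{1\}$.} Then $\Gamma$ is admissible exactly when it contains $\bE_\pi(k)$. Its ring $P$ is the largest tight subring with $\bE_\pi(P)\subset\Gamma$, and
\begin{equation}\label{eq:parabolic}
\text{every $p\in\bG(S)\cap\cP_\delta(S)$ that normalizes $\Gamma$ lies in $\bG(P)$.}
\end{equation}
Applying this to root elements shows that $\Gamma$ and $\Ad\Gamma$ have the same ring.

\section{Commutator Formulas and Normalizers}\label{sec:comm}

The next result is known for $m=2$ \cite{Suz2,Mak}. We also need it for $\Sy$-rings with $m=3$.

\begin{prop}\label{prop:normal}
For every $\Sy$-ring $P$, the group $\bG(P)$ normalizes $\bE_\pi(P)$.
\end{prop}

\begin{proof}
Let $g\in\bG(P)$ and $Z\in\bL_a(P)$, and put $A=P^\Sy$. The set of $r\in A$ with ${}^g\exp(rAZ)\subset\bE_\pi(P)$ is an ideal. We show that it lies in no maximal ideal $\mathfrak m$.

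The ring $P'=P_{\mathfrak m}$ is semilocal, and it is simple modulo its Jacobson radical. By (F1), some element of $\bE(P')$ moves $g^{-1}$ into the big cell, and the three factors in the big cell are $\Sy$-fixed by uniqueness. So $g^{-1}=\gamma h$ over $P'$, with $\gamma\in\bE(P')$ and $h\in T(P')^\Sy$.

Let $\Gamma$ be the image of $\bE_\pi(P[y])$ in $\bG_\pi(P'[y])$. Take for $K$ and $\Sigma$ the images of $A[y]$ and $A\setminus\mathfrak m$. Every root vector is good for $\Gamma$, hence for ${}^h\Gamma$, and hence for ${}^{\gamma h}\Gamma$ by Proposition~\ref{prop:conj}(a). So, for some $s\in A\setminus\mathfrak m$, the element ${}^g\exp(syZ)$ has the same localization as some $e(y)\in\bE_\pi(P[y])$. Replacing $e(y)$ by $e(y)e(0)^{-1}$, we may assume that the two elements agree at $y=0$. They then become equal after a substitution $y\mapsto s'y$ with $s'\in A\setminus\mathfrak m$. Thus $ss'$ lies in the ideal.
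\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
If $g$ lies in either normalizer, then ${}^gx_a(1)\in G_\sigma(R)$ for all $a$. So $\Ad g\in G(R)$ by Lemma~\ref{lem:transporter}. Conversely, such a $g$ normalizes $G_\sigma(R)$, because the action of $G$ on $G_\pi$ is defined over $k$. It normalizes $E'_\sigma(R)$ by Proposition~\ref{prop:normal}.
\end{proof}

Keep the notation of the introduction. For a subgroup $H\subset G_\sigma(S)$ normalized by $E'_\sigma(R)$, put
\[
\Gamma_H=\{(e,he)\mid e\in E'_\sigma(R),\ h\in H\}\subset G_\sigma(R\times S).
\]
The $\tr$-stable subrings of $R\times S$ containing the diagonal copy of $R$ are exactly the rings
\[
Q_I=\{(r,r+i)\mid r\in R,\ i\in I\},
\]
where $I$ is a level. So the ring of $\Gamma_H$ is $\widehat Q_I$ for a unique level $I=I(H)$. For every level $I$,
\begin{equation}\label{eq:double}
\bE_\pi(\widehat Q_I)=\Gamma_{E'_\sigma(R,I)},\qquad g\in C_\sigma(S,I)\iff(1,\Ad g)\in\bG(\widehat Q_I).
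\end{equation}
Indeed, $\bL(\widehat Q_I)$ consists of the pairs $(X,X+Y)$ with $X\in\mathcal L(R)$ and $Y\in\mathcal L(I)$. The first statement now follows from \eqref{eq:exp}, and the second from Lemma~\ref{lem:transporter}.

It follows that $E'_\sigma(R,I(H))\subset H$, and that $C_\sigma(S,I)$ is a group containing $E'_\sigma(R,I)$. Looking at a moved root, we also get
\begin{equation}\label{eq:unique}
E'_\sigma(I')\subset C_\sigma(S,I)\ \Longrightarrow\ I'\subset I.
\end{equation}
If $I$ is $\theta$-invariant, Corollary~\ref{cor:tight}(a) identifies $\bG(\widehat Q_I)$ with $G(Q_I)^\sigma$. This gives the description of $C_\sigma(S,I)$ by matrix entries. For $S=R$, Corollary~\ref{cor:tight}(b) then shows that $C_\sigma(R,I)$ is the preimage of the center of $G_\sigma(R/I)$.

\begin{proof}[Proof of Theorem~\ref{main1}]
By Proposition~\ref{prop:normal} and \eqref{eq:double}, the group $\Gamma_{E'_\sigma(R,I)}$ is normalized by $(1,g)$ for $g\in C_\sigma(S,I)$, and by $(g,g)$ for $g\in G_\sigma(R)$. So all three commutator subgroups lie in $E'_\sigma(R,I)$.

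All three contain $H=[E'_\sigma(R),E'_\sigma(I)]$, which is normalized by $E'_\sigma(R)$ and by $E'_\sigma(I)$. For each generator $z$ of $E'_\sigma(I)$, the element $(1,z)$ normalizes $\Gamma_H$ and lies in some $\cP_\delta$. By \eqref{eq:parabolic} and \eqref{eq:unique}, $I\subset I(H)$. Hence $E'_\sigma(R,I)\subset H$.
\end{proof}

\section{Proof of Theorem~\ref{main2}}\label{sec:main}

We use the following two propositions, whose proofs are postponed.

\begin{prop}\label{prop:weak}
Let $S$ be a tight $\Sy$-ring, and let $H\ne1$ be a subgroup of $\bG(S)$ normalized by $\bE(S)$. Then $S$ has an invariant ideal $\mathfrak c\ne0$ such that $\exp\bL_a(\mathfrak c)\subset H$ for all $a\in\Psi$.
\end{prop}

\begin{prop}\label{prop:field}
Let $P\subset S$ be simple $\Sy$-rings. Suppose that a factor $L$ of $S$ has degree $e<d(\Phi)$ over the image of $P^\tau$. Let $K$ be a domain with fraction field $F=P^\Sy$, and let $\Sigma=K\setminus0$. If $\Gamma\subset\bG(S)$ is admissible with ring $P$, then $\Gamma\subset\bG(P)$.
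\end{prop}

\begin{thm}\label{thm:over}
Let $R\subset S$ be $\Sy$-rings, with $R$ tight. Suppose that $S$ is integral over $R^\tau$, with all residue degrees less than $d(\Phi)$. If $\bE(R)\subset\Gamma\subset\bG(S)$ and $P$ is the ring of $\Gamma$, then $\Gamma\subset\bG(P)$.
\end{thm}

\begin{proof}
Suppose that $g\in\Gamma\setminus\bG(P)$. The hypotheses pass to quotients and, by lying over, to intermediate rings. So we may assume that $\Gamma=\langle\bE(R),g\rangle$, and that $S$ is generated by $R$ and the entries of $g$. Then $S$ is a finite $R$-module, it is tight by Corollary~\ref{cor:tight}(a), and $P\ne S$.

Fix $\delta$ and a moved root $a$ of positive degree. The ring $S$ is generated over $R$ by the conjugates of finitely many $s_i\in S^\tau$. By \eqref{eq:parabolic}, the image of $\Gamma$ modulo an invariant ideal $\n$ has ring $S/\n$ if and only if it contains all the elements $\exp X_a(s_i)$. If this holds for the union of a chain of ideals, it holds for a member of the chain. By Zorn's lemma, there is a maximal $\n$ for which it fails. Passing to the quotient, we still have $P\ne S$, hence $g\notin\bG(P)$, and in addition
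\begin{equation}\label{eq:minimal}
\bE(S)\subset\Gamma\cdot\bG(S,\n)\quad\text{for every invariant ideal $\n\ne0$.}
\end{equation}

\emph{Step 1: no invariant ideal $\mathfrak c\ne0$ satisfies $\mathfrak c^\tau\subset P$.} For such an ideal, Corollary~\ref{cor:tight}(a) gives $\bG(S,\mathfrak c)\subset\bG(P+\mathfrak c)=\bG(P)$. Let $Z\in\bL_a(S)$. By \eqref{eq:minimal}, $\exp(Z)\eta\in\Gamma$ for some $\eta\in\bG(P)$. By Proposition~\ref{prop:normal}, $\eta$ normalizes $\bE(P')$ for each tight $P'\supset P$, so ${}^\eta\Gamma$ is admissible with ring $P$. Its conjugate by $\exp Z$ is $\Gamma$. Proposition~\ref{prop:conj}(b) gives $Z\in\bL_a(P)$. Hence $P=S$, a contradiction.

\emph{Step 2: $S$ is prime.} Suppose that $\n\n'=0$ for nonzero invariant ideals $\n,\n'$. The group $\Gamma\cap\bG(S,\n)$ is normalized by $\Gamma$ and centralized by $\bG(S,\n')$. By \eqref{eq:minimal}, it is normalized by $\bE(S)$. By Proposition~\ref{prop:weak} and Step~1, it is trivial. So reduction modulo $\n$ is injective on $\Gamma$.

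For $Z\in\bL_a(S)$, take $\gamma\in\Gamma$ congruent to $\exp Z$ modulo $\n$. By injectivity, $\gamma$ commutes with $x_\delta(1)$. So $\gamma\in\bG(P)$, by \eqref{eq:centralizer} and \eqref{eq:parabolic}. It follows that $P+\n=S$, and that $\bE(P)$ maps onto $\bE(S/\n)$. The image of $g$ normalizes $\bE(S/\n)$, so injectivity shows that $g$ normalizes $\bE(P)$. Lemma~\ref{lem:transporter} gives $g\in\bG(P)$, a contradiction.

\emph{Step 3.} Put $K=P^\Sy$ and $\Sigma=K\setminus0$. As $S$ is prime and integral over $K$, the rings $\Sigma^{-1}P\subset\Sigma^{-1}S$ are simple. By \eqref{eq:parabolic}, the ring of $\Gamma\subset\bG(\Sigma^{-1}S)$ with respect to $K$ and $\Sigma$ is $\Sigma^{-1}P$. Proposition~\ref{prop:field} gives $g\in\bG(\Sigma^{-1}P)$, and so $S\subset\Sigma^{-1}P$. Since $S$ is a finite $P$-module, $sS\subset P$ for some $s\in\Sigma$. This contradicts Step~1.
\end{proof}

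\begin{proof}[Proof of Theorem~\ref{main2}]
Let $H$ be normalized by $E'_\sigma(R)$, and put $I=I(H)$. We know that $E'_\sigma(R,I)\subset H$. The extension $\widehat R\subset\widetilde{R\times S}$ satisfies the hypotheses of Theorem~\ref{thm:over}. So $\Ad\Gamma_H\subset\bG(\widehat Q_I)$, and $H\subset C_\sigma(S,I)$ by \eqref{eq:double}. The level is unique by \eqref{eq:unique}. Conversely, Theorem~\ref{main1} shows that every subgroup in a sandwich is normalized by $E'_\sigma(R)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ambient}]
The ring $R^m$ is integral over $R$ with residue degrees $1$, and over $R_\theta$ with residue degrees at most $m$. We always have $d(\Phi)\ge2$, and in rank at least three $d(\Phi)>2=m$. This proves (a) and (b).

The levels of $R\subset R^2$ that contain $R$ are the rings $R+(J\times J)=\{(r,s)\mid s\equiv\bar r\bmod J\}$, where $J$ is a $\theta$-invariant ideal. An element $h\in G_\pi(R)$ corresponds to $(h,\rho h)$. So (c) follows from (a).
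\end{proof}

\section{Proof of Proposition~\ref{prop:weak}}\label{sec:weak}

Let $\Gamma_H=\{(e,he)\mid e\in\bE(S),\ h\in H\}\subset\bG(S\times S)$. Its ring contains the diagonal, so it is $\{(s,s+c)\mid s\in S,\ c\in\mathfrak c\}$ for an invariant ideal $\mathfrak c$. Then $\exp\bL_a(\mathfrak c)\subset H$. If $\mathfrak c=0$, then $H\cap\cP_\delta(S)=1$ by \eqref{eq:parabolic}. In view of \eqref{eq:centralizer}, it suffices to prove the following for any $\Sy$-ring $S$.

\smallskip
\noindent\textbf{Claim.} \emph{Some nontrivial element of $H$ commutes with $x_\delta(1)$.}
\smallskip

Intersecting $H$ with the group over a subring, we may assume that $S$ is finitely generated. Let $\mathfrak q_1,\dots,\mathfrak q_r$ be the intersections of the orbits of minimal primes, and let $\n$ be the nilradical. In the chain
\[
S\supset\mathfrak q_1\supset\mathfrak q_1\cap\mathfrak q_2\supset\dots\supset\n\supset\n^2\supset\dots\supset0,
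\]
take the last term $\mathfrak b$ for which $H'=H\cap\bG(S,\mathfrak b)$ is nontrivial. If $\mathfrak b=\n^j$, the map $h\mapsto h-1$ embeds $H'$ in the additive group $\operatorname{End}(\g)\otimes\n^j/\n^{j+1}$. Conjugation by $x_\delta(1)$ acts unipotently there, so it fixes a nontrivial element of $H'$. Otherwise $H'$ embeds $\bE(S)$-equivariantly in some $\bG(S/\mathfrak q_j)$.

So we may assume that $S$ is prime. Put $K=S^\Sy$, $\Sigma=K\setminus0$ and $S'=\Sigma^{-1}S$, and write $\bG(S')=\mathcal G(F)$ as in (F2). If $K$ is finite, then $S=S'$ and $\bE(S)$ is a simple normal subgroup with trivial centralizer. Then $H\supset\bE(S)$, and the Claim holds.

Let $K$ be infinite, and suppose that the Claim fails. Consider $\Gamma_H\subset\bG(S'\times S')$ with respect to $K$ and $\Sigma$. If a root vector $(X,X')$ of positive degree is good, so is $(0,X'-X)$. Since $x_\delta(1)$ is central in $U_\delta$, this forces $X=X'$. Thus the ring of $\Gamma_H$ lies in the diagonal, and Proposition~\ref{prop:conj}(b) gives $H\cap\cP_\delta(S')=1$.

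The group $\bE(S)$ is Zariski dense in $\mathcal G$. So the closure of $H$ is a nontrivial smooth normal subgroup, and equals $\mathcal G$. Hence $H$ contains a strongly regular semisimple element $g$, whose centralizer is a torus.

Let $\cQ$ be the parabolic $F$-subgroup of $\mathcal G$ given by $\cP_\delta$. It is not minimal. The subgroups $\cQ$ and ${}^g\cQ$ share a maximal split torus \cite{BT}, and each contains more than half of its roots. So they share a root subgroup, and with it an additive one-parameter subgroup $z(t)$. Apply (F1), Proposition~\ref{prop:conj}(a) and \eqref{eq:curves} to the group $\bE(S)$. They give $s\ne0$ with $1\ne z=z(s)\in\bE(S)$. Then
\[
g^{-1}zgz^{-1}\in H\cap\cQ(F)=1.
\]
So the unipotent element $z$ lies in the centralizer of $g$, a contradiction. \qed

\section{Proof of Proposition~\ref{prop:field}}\label{sec:field}

We identify $\bG(S)$ with its image in $G(L)$. Let $\kappa\subset L$ be the image of $P$. It is a factor of $P$; let $D$ be its stabilizer. Put
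\[
G_0=\bG(P)=G(\kappa)^D,\qquad\fl=\bL(P)=(\g\otimes\kappa)^D.
\]
A parabolic subgroup of $G_L$ is \emph{rational} if it is defined over $\kappa$ and $D$-stable. Its conjugate by $g$ is then called \emph{$g$-rational}.

Let $\delta$ be the highest root of $\Phi_\rho$, and let $\cO=L^\times\cdot G(L)e_\delta$. For $Y\in\cO$, put
\[
x_Y(t)=1+t\ad Y+\tfrac12t^2(\ad Y)^2,
\]
and let $\cP_Y$ be the stabilizer of the filtration defined by $\ad Y$ as in Section~\ref{ss:par}. We make two observations.
\begin{enumerate}[(i)]
\item If $Y\in\cO\cap\fl$, then $\cP_Y$ is rational. By (F1), $Y$ is $\bE(P)$-conjugate to a vector of $\uu_\delta(P)$, so $x_Y$ is good by Proposition~\ref{prop:conj}(a). Hence $x_Y$ is also good when $Y\in\cO\cap g\fl$ and $g\in\Gamma$.
\item If $x_Y(s)\in G_0$ for some $s\in F^\times$, then $Y\in\fl$. Indeed, $2s\ad Y=x_Y(s)-x_Y(s)^{-1}$, and $\ad$ is injective.
\end{enumerate}

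\begin{lemma}\label{lem:rational}
Let $g\in\Gamma$. Each of the following conditions implies that $g\in G_0$.
\begin{enumerate}[(a)]
\item Some $\cP_Y$ is both rational and $g$-rational.
\item For some $Y\in\cO\cap g\fl$, the group $x_Y(L)$ lies in a rational $\cP_X$.
\item Some proper parabolic subgroup of $\Sy$-stable type is both rational and $g$-rational.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By (F1), $p=\gamma_1^{-1}g\gamma_2$ lies in $\cP_\delta$ for some $\gamma_1,\gamma_2\in\bE(P)$. It conjugates ${}^{\gamma_2^{-1}}\Gamma$ to ${}^{\gamma_1^{-1}}\Gamma$. By both parts of Proposition~\ref{prop:conj}, $p\in G_0$.

(b) By (a), $\Gamma\cap\cP_X\subset G_0$. So $Y\in\fl$ by (i) and (ii), and (a) applies to $\cP_Y$.

(c) By (F1), the unipotent radical of this parabolic subgroup contains $x_Y(L)$, where $Y=g\gamma e_\delta$ for some $\gamma\in\bE(P)$. It also lies in a rational Borel subgroup, and hence in a rational $\cP_X$. Apply (b).
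\end{proof}

\noindent\textbf{Case A. $\Phi_\rho$ is not of type ${}^2A_{2n}$.}
Here $e_\delta$ is a root vector of $\Phi$, and $\cO\cup\{0\}$ is the closed cone over $G/\cP_\delta$. For $Y\in\cO$, define a linear form $f_Y$ by
\[
[Y,[Y,Z]]=-2f_Y(Z)\,Y.
\]

\emph{Step A1. Let $g\in\Gamma$. If $f_X(Y)=0$ for some $X\in\cO\cap\fl$ and $Y\in\cO\cap g\fl$, then $g\in G_0$.}

By the Bruhat decomposition, the pair $(X,Y)$ is $G(L)$-conjugate to some $(ce_\alpha,c'e_\beta)$, and here $\beta\ne-\alpha$. If $[X,Y]=0$, apply Lemma~\ref{lem:rational}(b). Otherwise $W=[X,Y]$ lies in $\cO$ and commutes with $X$ and $Y$. For suitable $s\in\Sigma$,
\[
x_W(s^2)=[x_X(s),x_Y(s)]\in\Gamma\cap\cP_Y\subset{}^gG_0.
\]
So $W\in g\fl$, and Lemma~\ref{lem:rational}(b) applies to $W$.

\emph{Step A2. An identity.} Grade $\g$ by the sum of the coefficients of the simple roots indexed by $J$, in Bourbaki's numbering. Let $\mathfrak a$ be the part of the indicated degrees.
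\[
\begin{array}{c|ccccc}
\Phi_\rho&{}^2A_{2n-1}&{}^2D_{n+1}&{}^2D_{n+1}&{}^2E_6&{}^3D_4\\ \hline
J&\{n\}&\{1\}&\{n,n+1\}&\{1,6\}&\{1,3,4\}\\
\text{degrees}&1&1&2&2&2,\,3\\
\dim\mathfrak a&n^2&2n&n(n-1)/2&8&5
\end{array}
\]
For ${}^2D_{n+1}$, take the larger of the two spaces. Then $me<\dim\mathfrak a$ in every case. The space $\mathfrak a$ is abelian. For $Z=\sum z_\alpha e_\alpha\in\mathfrak a\otimes L$, put $\gamma(t)=\prod x_\alpha(tz_\alpha)$. The grading shows that the entries of $\gamma(t)$ have degree at most $m$. We claim that
\begin{equation}\label{eq:identity}
f_Y(\gamma(t)Y)=-t^2f_Y(Z)^2\qquad\text{for }Y=he_\delta,\ h\in G(L).
\end{equation}
This is an identity between regular functions of $(h,Z,t)$ on a flat $k$-scheme, so it may be checked over $\mathbb C$. There $f_Y=(Y,\cdot\,)$ for a suitably normalized Killing form. The left side is even in $t$, by symmetry and invariance of the form. It has degree at most three and vanishes at $0$. Its coefficient of $t^2$ is
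\[
\tfrac12(Y,[Z,[Z,Y]])=\tfrac12(Z,[Y,[Y,Z]])=-(Y,Z)^2.
\]

\emph{Step A3. Conclusion.} Let $g\in\Gamma$ and $Y=ge_\delta$. Put $r=\dim_FP^\tau$. This is the number of $\tau$-orbits on a transitive $\Sy$-set, so $r\le m$. A fixed root of $\mathfrak a$ contributes $1$ to the $F$-dimension of $\fl\cap(\mathfrak a\otimes L)$, and an orbit of $m$ roots contributes $r$. So this dimension is at least
\[
\frac rm\dim\mathfrak a>re\ge[L:F].
\]
Hence there is a nonzero $Z\in\fl\cap(\mathfrak a\otimes L)$ with $f_Y(Z)=0$. The curve $\gamma(t)$ is good by \eqref{eq:curves}; say $\gamma(sK)\subset\Gamma$.

For $t\in sK$, the element $h=g^{-1}\gamma(t)g$ of $\Gamma$ satisfies $f_{e_\delta}(he_\delta)=0$ by \eqref{eq:identity}. Step~A1 gives $h\in G_0$, so $\gamma(t)Y\in g\fl$. Interpolating at $0,s,\dots,ms$, we find that all coefficients of $Y(t)=\gamma(t)Y$ lie in $g\fl$.

Choose $a\in\Psi$ with $Z_a\ne0$, and a long root $\delta'$ with $(a,\delta')<0$. Put $X=e_{\delta'}$. Then $[Z,X]\ne0$, so $X(t)=\gamma(t)X$ is a nonconstant polynomial with coefficients in $\fl$. The leading coefficients $X_*$ of $X(t)$ and $Y_*$ of $Y(t)$ satisfy the homogeneous equations of the cone. So $X_*\in\cO\cap\fl$ and $Y_*\in\cO\cap g\fl$. We have
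\[
[X(t),[X(t),Y(t)]]=-2f_X(Y)\,X(t).
\]
The terms of degree $2\deg X(t)+\deg Y(t)$ give $f_{X_*}(Y_*)=0$. By Step~A1, $g\in G_0$.

\medskip
\noindent\textbf{Case B. $\Phi_\rho$ is of type ${}^2A_{2n}$.}
Now $G=\mathrm{PGL}_{2n+1}$, and we represent its elements by matrices. We have $\rho(g)=J^{-1}(g^{\mathsf T})^{-1}J$ for a symmetric antidiagonal matrix $J$. Let the bar denote the generator of $\operatorname{Gal}(\kappa/F)$, which may be trivial. For $u,w\in\kappa^{2n+1}$, put
\[
u^*=\bar u^{\mathsf T}J,\qquad u\wedge w=uw^*-wu^*\in\fl.
\]
Let $v_i$ be the standard basis vectors, and let $V_j=\kappa v_1+\dots+\kappa v_j$. Then $u^*w=0$ for $u\in V_n$ and $w\in V_{n+1}$, and $e_\delta$ is a multiple of $v_1\wedge v_2$. Let $\cQ$ be the stabilizer of the flag $Lv_1\subset\ker v_1^*$. By Lemma~\ref{lem:rational}(c), $\Gamma\cap\cQ\subset G_0$.

\emph{Step B1. Let $Z\in\fl$ be a nonzero strictly upper triangular matrix with $Z^3=0$ and with a Jordan block of size one. Put $\gamma(t)=1+tZ+\frac12t^2Z^2$. If $g\in\Gamma$ and $g^{-1}\gamma(s)g\in G_0$ for some $s\in\Sigma$, then $g\in G_0$.}

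Suppose that an element of $G(L)$ has a unipotent representative $1+N\ne1$. Let $N^j$ be the last nonzero power of $N$, and attach to the element the stabilizer of the flag $\im N^j\subset\ker N^j$. This is a proper parabolic subgroup of $\Sy$-stable type. Suppose also that the element lies in $G_0$ and has a Jordan block of size one. Then any representative over $\kappa$ has an invariant factor of degree one, so its eigenvalue lies in $\kappa$. Thus $N$ is defined over $\kappa$. As the construction commutes with $D$, the parabolic subgroup is rational. Apply this to $\gamma(s)$ and to $g^{-1}\gamma(s)g$, and use Lemma~\ref{lem:rational}(c).

By \eqref{eq:curves}, we may and do choose $s$ below so that $\gamma(s)\in\Gamma$.

\emph{Step B2. The case $e<n$.} If $u\in V_n$ and $w\in V_{n+1}$ are linearly independent, then $Z=u\wedge w$ has rank two and is as in Step~B1.

First let $g\in\Gamma$ fix the line $Lv_1$. Choose a nonzero $w\in\kappa v_2+\dots+\kappa v_{n+1}$ with $v_1^*g^{-1}w=0$, and put $Z=v_1\wedge w$. Then $Zgv_1=0$ and $v_1^*g^{-1}Z=0$. So $g^{-1}\gamma(s)g\in\Gamma\cap\cQ\subset G_0$, and $g\in G_0$.

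Now let $g\in\Gamma$ be arbitrary. The equation $u^*gv_1=0$ defines a $\kappa$-subspace of codimension at most $e<n$. So it has linearly independent solutions $u\in V_n$ and $w\in V_{n+1}$. For $Z=u\wedge w$, the element $g^{-1}\gamma(s)g$ fixes $v_1$. It lies in $G_0$ by the previous paragraph, and so $g\in G_0$.

\emph{Step B3. The case $e<n(n-1)/6$.} Let $g\in\Gamma$. The $F$-span of the matrices $u\wedge w$ with $u,w\in V_n$ has dimension at least $[\kappa:F]\,n(n-1)/2$, which exceeds $3[L:F]$. So it contains some $Z\ne0$ such that $Z'=g^{-1}Zg$ satisfies
\[
v_1^*Z'v_1=v_1^*Z'v_2=v_2^*Z'v_1=0.
\]
Since $Z^2=0$ and $2n+1$ is odd, $Z$ is as in Step~B1. Put $h=g^{-1}\gamma(s)g=1+sZ'$ and $Y=h(v_1\wedge v_2)h^{-1}$. The three equations give $Yv_1=0$ and $v_1^*Y=0$, so $x_Y(L)\subset\cQ$. By (i) and (ii), $Y\in\fl$. Lemma~\ref{lem:rational}(a) gives $h\in G_0$, and Step~B1 gives $g\in G_0$. \qed

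\section{The Order of the Bound}\label{sec:example}

In type ${}^2A_\ell$, Theorem~\ref{main2} cannot allow residue degree $\ell(\ell+2)$. The obstruction is a free product, as in \cite{Ste1}.

Put $N=\ell+1$, $c_{N-1}=1$, and $c_j=2$ for $0\le j<N-1$. Let $\omega$ be a root of the Eisenstein polynomial $\sum_jc_jx^{(N+1)j}$, which has degree $N^2-1$. Consider the column $p=(\omega^i)$ and the row $q=(c_j\omega^{Nj})$, where $0\le i,j<N$. The exponents $i+Nj$ are distinct and at most $N^2-1$. So a rational matrix $A$ satisfies $qAp=0$ exactly when it is scalar.

Let $R$ and $S$ be the products of two copies of $\mathbb Q[t]$ and of $\mathbb Q(\omega)[t]$, with $\theta$ exchanging the factors. In the adjoint case, $G_\sigma(S)=\mathrm{PGL}_N(\mathbb Q(\omega)[t])$. Put $y=1+tpq$ and $H=\langle E'_\sigma(R),y\rangle$.

A nonscalar $\gamma\in\mathrm{SL}_N(\mathbb Q[t])$ has a nonscalar leading coefficient $\gamma^\circ$, since $\gamma^\circ$ is singular unless $\gamma$ is constant. For nonscalar $\gamma_i$ and nonzero integers $n_i$, the polynomial $q\gamma_0y^{n_1}\gamma_1\cdots y^{n_r}\gamma_rp$ has leading coefficient $\prod n_i\prod q\gamma_i^\circ p\ne0$. Every nontrivial element of the abstract free product $E'_\sigma(R)*\langle y\rangle$ is conjugate to a word of this form. So $H$ is this free product.

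Suppose that $H$ lies in the sandwich of a level $I$. Then $I$ properly contains $R$, since $y\notin G_\sigma(R)$. So $H$ contains an element $x_\alpha(s)$ with $s\notin\mathbb Q[t]$, and this element commutes with $x_\alpha(1)$. That is impossible, because in a free product the centralizer of a nontrivial element of a factor lies in that factor.

\begin{thebibliography}{99}

\bibitem{Abe} E.~Abe, \emph{Normal subgroups of Chevalley groups over commutative rings}, Contemp. Math. 83 (1989), 1--17.

\bibitem{BP} A.~Bak and R.~Preusser, \emph{The E-normal structure of odd dimensional unitary groups}, J. Pure Appl. Algebra 222 (2018), 2823--2880.

\bibitem{BT} A.~Borel and J.~Tits, \emph{Groupes r\'eductifs}, Publ. Math. IH\'ES 27 (1965), 55--150.

\bibitem{BM} E.~I.~Bunina and D.~H.~Makadiya, \emph{Automorphisms of twisted Chevalley groups over commutative rings}, arXiv:2610.30314 (2026).

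\bibitem{Con} B.~Conrad, \emph{Reductive group schemes}, in Autour des sch\'emas en groupes I, Panor. Synth\`eses 42/43 (2014), 93--444.

\bibitem{SGA} M.~Demazure and A.~Grothendieck, \emph{Sch\'emas en groupes III}, Lecture Notes in Math. 153, Springer (1970).

\bibitem{GM1} S.~M.~Garge and D.~H.~Makadiya, \emph{On normal subgroups of twisted Chevalley groups over commutative rings}, arXiv:2502.04766 (2025).

\bibitem{GM2} S.~M.~Garge and D.~H.~Makadiya, \emph{Normalizer of twisted Chevalley groups over commutative rings}, arXiv:2503.16894 (2025).

\bibitem{Gvo} P.~Gvozdevsky, \emph{Overgroups of subsystem subgroups in exceptional groups: $2A_1$-proof}, arXiv:1910.08011 (2019).

\bibitem{Luz} A.~Yu.~Luzgarev, \emph{Overgroups of $F_4$ in $E_6$ over commutative rings}, St. Petersburg Math. J. 20 (2009), 955--981.

\bibitem{Mak} D.~H.~Makadiya, \emph{Some properties of twisted Chevalley groups}, Ph.D. thesis, IIT Bombay, arXiv:2505.24430 (2025).

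\bibitem{Nuz1} Ya.~N.~Nuzhin, \emph{Groups contained between groups of Lie type over various fields}, Algebra i Logika 22 (1983), 526--541.

\bibitem{Nuz2} Ya.~N.~Nuzhin, \emph{Groups lying between Steinberg groups over non-perfect fields of characteristics 2 and 3}, Trudy Inst. Mat. Mekh. UrO RAN 19 (2013), no.~3, 244--250.

\bibitem{SS} A.~Stavrova and A.~Stepanov, \emph{Normal structure of isotropic reductive groups over rings}, J. Algebra 656 (2024), 486--515.

\bibitem{St1} R.~Steinberg, \emph{Lectures on Chevalley groups}, Yale University (1968).

\bibitem{St2} R.~Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. 80 (1968).

\bibitem{Ste1} A.~Stepanov, \emph{Free product subgroups between Chevalley groups $G(\Phi,F)$ and $G(\Phi,F[t])$}, J. Algebra 324 (2010), 1549--1557.

\bibitem{Ste2} A.~Stepanov, \emph{Subring subgroups in Chevalley groups with doubly laced root systems}, J. Algebra 362 (2012), 12--29.

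\bibitem{Suz1} K.~Suzuki, \emph{On normal subgroups of twisted Chevalley groups over local rings}, Sci. Rep. Tokyo Kyoiku Daigaku Sect. A 13 (1977), 238--249.

\bibitem{Suz2} K.~Suzuki, \emph{Normality of the elementary subgroups of twisted Chevalley groups over commutative rings}, J. Algebra 175 (1995), 526--536.

\bibitem{Tad} G.~Taddei, \emph{Normalit\'e des groupes \'el\'ementaires dans les groupes de Chevalley sur un anneau}, Contemp. Math. 55 (1986), 693--710.

\bibitem{Vas} L.~N.~Vaserstein, \emph{On normal subgroups of Chevalley groups over commutative rings}, T\^ohoku Math. J. 38 (1986), 219--230.

\bibitem{VP} N.~A.~Vavilov and V.~A.~Petrov, \emph{Overgroups of elementary symplectic groups}, St. Petersburg Math. J. 15 (2004), 515--543.

\bibitem{Vor} E.~Voronetsky, \emph{Groups normalized by the odd unitary group}, arXiv:1902.08644 (2019).

\end{thebibliography}

\end{document}
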